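\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathcal{B}}
\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\evecs}{\mathcal{E}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\rd}
\newcommand{\wc}[1]{\widecheck{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
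\newcommand{\R}{\mathbb{R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE On stopping Fock-space martingales with an isometry}

\vspace*{1ex}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Coquio and Belton that a
closed martingale on Boson Fock space can be stopped at any quantum
stopping time, that stopping is contractive, and that optional
sampling holds. Identity-adapted stopping is shown to be the
compression of a representation by an explicit isometry, and the
isometry is verified by one application of Fubini's theorem. The
quantum It\^o formula, estimates for quantum stochastic integrals and
the theory of stopping at discrete times are not required.
\end{abstract}

\section{Introduction}

Stopping times entered quantum probability with Hudson's strong Markov
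property \cite{Hud79}. Their time projections were studied in filtered
von~Neumann algebras by Barnett and Thakrar \cite{BaT87,BaT90} and by
Barnett and Wilde \cite{BaW90}, while Parthasarathy and Sinha
\cite{PaS87} built a theory of stop-time integrals in Boson Fock
space~$\fock$. Coquio \cite{Coq06} found a way to stop operator
martingales on $\fock$ so that optional sampling holds, and Belton
\cite{Blt19} explained her construction by comparing it with a
vacuum-adapted one.

Let $S$ be a quantum stopping time, with time projection $E_S$, and
put $S_s := S([0,s])$. If a martingale is closed by the bounded
operator $Z$ then its vacuum-adapted value at $S$ is
$Z_{\wc{S}} := E_S Z E_S$, and its identity-adapted value is
\begin{equation}\label{eqn:stop}
Z_{\wh{S}} := Z_{\wc{S}} + \int_0^\infty I_\mul \otimes
S_s \, \wh{\pi}( Z_{\wc{S}} )_s \, S_s \std \Lambda_s,
\end{equation}
in the notation of Section~\ref{sec:qst}. The gauge integral is
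initially defined only on the span of the exponential vectors. The
central result of the theory \cite[Theorem~3.5]{Coq06},
\cite[Theorem~7.5]{Blt19} is that $Z_{\wh{S}}$ extends to a bounded
operator, with
\begin{equation}\label{eqn:bound}
\| Z_{\wh{S}} \| \le \| Z \|.
\end{equation}
Stopping can therefore be iterated, and the optional-sampling theorem
\cite[Proposition~3.9]{Coq06}, \cite[Theorems~7.4 and~7.12]{Blt19}
states that
\begin{equation}\label{eqn:sampling}
( Z_{\wc{T}} )_{\wc{S}} = Z_{\wc{S}} = ( Z_{\wc{S}} )_{\wc{T}}
\qquad \text{and} \qquad
( Z_{\wh{T}} )_{\wh{S}} = Z_{\wh{S}}
\qquad \text{whenever } S \le T.
\end{equation}

The shortest earlier proof of (\ref{eqn:bound}) known to us is
Belton's, which condenses Coquio's. It treats times with finite
support first. This step uses an integral formula for discrete
stopping, which comes from a theorem on changing the type of
adaptedness, together with an orthogonality relation from \cite{Coq06}
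and the quantum It\^o product formula
\cite[Theorems~6.14 and~A.8, Proposition~6.6, Theorem~A.4]{Blt19}.
General times are then reached by approximation. That step uses a
quantum stochastic representation of $E_S$, the resulting continuity
of $S \mapsto E_S$ and a norm estimate for gauge integrals
\cite[Theorem~3.6, Remark~3.8, Lemma~A.7]{Blt19}.

Here we prove (\ref{eqn:bound}) and (\ref{eqn:sampling}) from the
definitions, with none of these tools. The generality is that of
\cite{Blt19}: the multiplicity space is arbitrary, stopping times may
take the value~$\infty$, and $S$ need not commute with $T$. We observe
that the matrix elements of (\ref{eqn:stop}) factorise as
\[
\langle \evec{f}, Z_{\wh{S}} \evec{g} \rangle =
\langle v( f ), \rho( Z ) v( g ) \rangle,
\]
where $\rho( Z )$ is an ampliation of $Z$ and
\[
v( f ) := E_S \evec{f} \oplus \bigl( s \mapsto
S_s E_S \evec{f} \otimes f( s ) \otimes
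\evec{1_{[ s, \infty )} f} \bigr).
\]
Fubini's theorem shows that
$\langle v( f ), v( g ) \rangle = \langle \evec{f}, \evec{g} \rangle$.
Thus $Z_{\wh{S}} = V^* \rho( Z ) V$ for an isometry~$V$. This gives
(\ref{eqn:bound}), and it also puts stopping in Stinespring's form
\cite{Sti55}, so shows it to be completely positive.

Section~\ref{sec:qst} contains the definitions.
Section~\ref{sec:timeproj} proves the two facts about time projections
that we use. Both are known: one is monotonicity, and the other is a
formula for the matrix elements of $S_s E_S$ which comes from the work
of Parthasarathy and Sinha \cite[Section~4]{PaS87}, in the form given
by Belton and Sinha \cite[Section~3]{BeS14}. The quantum stochastic
representation of $E_S$ is a quick by-product
(Theorem~\ref{thm:rep}). Our contribution is the factorisation, which
is in Section~\ref{sec:general}: Theorem~\ref{thm:main} gives
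(\ref{eqn:bound}) and Theorem~\ref{thm:optional}
gives~(\ref{eqn:sampling}). Section~\ref{sec:discrete}, which is not
needed for these proofs, recovers Coquio's formula for discrete times
and the martingale property of the stopped process.

\subsection{Notation and conventions}

All Hilbert spaces are complex, with inner products conjugate linear
on the left, and all projections are orthogonal. We write
$\R_+ := [ 0, \infty )$ and $\mathbb{Z}_+ := \{ 0, 1, 2, \ldots \}$.
Sums and limits of operators are taken in the strong operator
topology. Results in \cite{Blt19} are numbered as in the arXiv version
of July 2018, and our references to numbered results in \cite{Coq06}
follow the attributions made there.

\section{Quantum stopping times}\label{sec:qst}

\begin{notation}
Fix a Hilbert space $\mul$ and let $\fock$ be Boson Fock space over
$L^2( \R_+; \mul )$. Its exponential vectors satisfy
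$\langle \evec{f}, \evec{g} \rangle = \exp \langle f, g \rangle$ and
span a dense subspace $\evecs$. For $t \in [ 0, \infty ]$, put
$f_{t)} := 1_{[ 0, t )} f$ and $f_{[t} := 1_{[ t, \infty )} f$. We use
the factorisation $\fock = \fock_{t)} \otimes \fock_{[t}$ in which
$\evec{f}$ corresponds to $\evec{f_{t)}} \otimes \evec{f_{[t}}$; here
$\fock_{0)} = \fock_{[\infty} = \mathbb{C}$.

Let $\alg_t := B( \fock_{t)} ) \otimes I_{[t}$ and let $E_t$ be the
projection such that $E_t \evec{f} = \evec{f_{t)}}$. Both $\alg_t$ and
$E_t$ increase with $t$, and $E_t \to E_\infty = I$ as $t \to \infty$.
As $E_t$ acts only on the second tensor factor, it commutes
with~$\alg_t$. For $Z \in B( \fock )$, let
$\wh{\pi}( Z )_t \in \alg_t$ be the ampliation of the compression
of~$Z$ to $\fock_{t)}$; it is the unique element of $\alg_t$ such that
\begin{equation}\label{eqn:pi}
\wh{\pi}( Z )_t E_t = E_t Z E_t.
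\end{equation}
\end{notation}

\begin{notation}
Whenever $f$, $g \in L^2( \R_+; \mul )$ are given, we let
\[
h( s ) := \langle f( s ), g( s ) \rangle
\qquad \text{and} \qquad
w( t ) := \langle \evec{f_{[t}}, \evec{g_{[t}} \rangle =
\exp \int_t^\infty h( s ) \std s.
\]
Then $h$ is integrable, $w$ and $1 / w$ are continuous on
$[ 0, \infty ]$, and $w( \infty ) = 1$. By the fundamental theorem of
calculus,
\begin{equation}\label{eqn:w}
w( t ) = 1 + \int_t^\infty h( s ) w( s ) \std s
\qquad \text{for all } t \in [ 0, \infty ],
\end{equation}
and the factorisation of $\fock$ at $t$ gives that
\begin{equation}\label{eqn:factor}
\langle \evec{f}, Y \evec{g} \rangle =
w( t ) \, \langle \evec{f}, Y E_t \evec{g} \rangle
\qquad \text{for all } Y \in \alg_t.
\end{equation}
\end{notation}

\begin{definition}[{\cite[Section~3]{PaS87}}]
A \emph{quantum stopping time} is a projection-valued Borel measure
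$S$ on $[ 0, \infty ]$, acting on $\fock$ and with total mass $I$,
such that
\[
S_t := S\bigl( [ 0, t ] \bigr) \in \alg_t
\qquad \text{for all } t \in [ 0, \infty ].
\]
By countable additivity, $t \mapsto S_t x$ is right continuous for
each $x \in \fock$. We write $S \le T$ if $S_t \ge T_t$ for all $t$.
\end{definition}

\begin{definition}
For a bounded family $( N_s )_{s \in \R_+}$ in $B( \fock )$, the
\emph{gauge integral}
$\int_0^\infty I_\mul \otimes N_s \std \Lambda_s$ is the operator on
$\evecs$, necessarily unique if it exists, such that
\begin{equation}\label{eqn:gauge}
\Bigl\langle \evec{f},
\int_0^\infty I_\mul \otimes N_s \std \Lambda_s \, \evec{g}
\Bigr\rangle =
\int_0^\infty h( s ) \, \langle \evec{f}, N_s \evec{g} \rangle \std s
\end{equation}
for all $f$, $g \in L^2( \R_+; \mul )$. This identity characterises
the Hudson--Parthasarathy integral \cite{HuP84} and also its
vacuum-adapted variant; see \cite[Definitions~A.1 and~A.3]{Blt19}. No
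existence theorem is needed below, since in each case we exhibit a
bounded operator with the required matrix elements.
\end{definition}

\section{Time projections}\label{sec:timeproj}

\begin{definition}
A \emph{partition} $\pi$ is a sequence $0 = \pi_0 < \pi_1 < \cdots$
which tends to $\pi_\infty := \infty$. Partitions are directed by
inclusion. The cells of $\pi$ are $A_0 := \{ 0 \}$,
$A_j := ( \pi_{j - 1}, \pi_j ]$ for $0 < j < \infty$, and
$A_\infty := \{ \infty \}$. For a quantum stopping time $S$, let
\[
E_S^\pi := \sum_{j \in \mathbb{Z}_+ \cup \{ \infty \}}
S( A_j ) E_{\pi_j}.
\]
Since $S( A_j ) \in \alg_{\pi_j}$ commutes with $E_{\pi_j}$, the terms
are mutually orthogonal projections, so $E_S^\pi$ is a projection.
Refining $\pi$ replaces each term by a sum of mutually orthogonal
subprojections of that term. Hence the net $( E_S^\pi )$ decreases to
a projection $E_S$, the \emph{time projection} of~$S$
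\cite[Theorem~2.3]{BaT90}.
\end{definition}

For the origins of the next result, see \cite{BaT87} and \cite{BaW90}.

\begin{proposition}\label{prp:order}
If $S$ and $T$ are quantum stopping times with $S \le T$ then
$E_S \le E_T$.
\end{proposition}
\begin{proof}
Fix a partition $\pi$ and let $D_k := E_{\pi_{k + 1}} - E_{\pi_k}$,
a projection which commutes with $\alg_{\pi_k}$. The operators
$S( A_j ) D_k$, where $j \le k < \infty$, are mutually orthogonal
projections, so may be summed in any order. Thus
\[
I - E_S^\pi = \sum_{j < \infty} S( A_j ) ( I - E_{\pi_j} ) =
\sum_{j \le k < \infty} S( A_j ) D_k =
\sum_{k < \infty} S_{\pi_k} D_k,
\]
and likewise for $T$. As $S_{\pi_k} D_k \ge T_{\pi_k} D_k$ for
all~$k$, we have $E_S^\pi \le E_T^\pi$. Now refine $\pi$.
\end{proof}

For finite stopping times, the following lemma is contained in
\cite[Lemma~3.4 and Theorem~3.7]{BeS14}, which build on
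\cite[Section~4]{PaS87}.

\begin{lemma}\label{lem:P}
Let $S$ be a quantum stopping time and let $s \in [ 0, \infty ]$. Then
$P_s := S_s E_S$ is a projection with $P_s \le E_s$. For all $f$,
$g \in L^2( \R_+; \mul )$,
\begin{equation}\label{eqn:P}
\langle \evec{f}, P_s \evec{g} \rangle =
\int_{[ 0, s ]} \frac{\mu( \rd t )}{w( t )},
\qquad \text{where }
\mu( A ) := \langle \evec{f}, S( A ) \evec{g} \rangle.
\end{equation}
\end{lemma}
\begin{proof}
We may restrict to partitions such that $s = \pi_n$ for some
$n \le \infty$. Then
$S_s E_S^\pi = \sum_{j \le n} S( A_j ) E_{\pi_j}$ is a subprojection
of $E_s$, and so is its limit $P_s$. By (\ref{eqn:factor}),
\[
\langle \evec{f}, S_s E_S^\pi \evec{g} \rangle =
\sum_{j \le n} \frac{\mu( A_j )}{w( \pi_j )}.
\]
These sums converge to the integral in (\ref{eqn:P}), because $1 / w$
is uniformly continuous on $\R_+$ and the complex measure $\mu$ has
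finite total variation.
\end{proof}

The representation in the next theorem \cite[Theorem~3.6]{Blt19} goes
back to Meyer \cite{Mey87}. We shall not use it, but it now costs very
little.

\begin{theorem}\label{thm:rep}
If $S$ is a quantum stopping time then
\[
E_S = I - \int_0^\infty I_\mul \otimes S_s E_s \std \Lambda_s =
E_0 + \int_0^\infty I_\mul \otimes ( I - S_s ) E_s \std \Lambda_s.
\]
\end{theorem}
\begin{proof}
Since $1 / w( t ) = 1 - \int_t^\infty h( s ) / w( s ) \std s$ and
$P_\infty = E_S$, Fubini's theorem turns (\ref{eqn:P}) into
\[
\langle \evec{f}, E_S \evec{g} \rangle =
\langle \evec{f}, \evec{g} \rangle -
\int_0^\infty h( s ) \frac{\mu( [ 0, s ] )}{w( s )} \std s.
\]
By (\ref{eqn:factor}), the quotient equals
$\langle \evec{f}, S_s E_s \evec{g} \rangle$, and this gives the first
identity. For the second, subtract from the first its special case in
which $S( \{ 0 \} ) = I$.
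\end{proof}

\section{Stopping martingales at general times}\label{sec:general}

\begin{notation}
Let
$\mathsf{K} := \fock \oplus
L^2( \R_+; \fock \otimes \mul \otimes \fock )$
and, for all $Z \in B( \fock )$, let
\[
\rho( Z ) : \mathsf{K} \to \mathsf{K}; \
x \oplus \xi \mapsto Z x \oplus
\bigl( s \mapsto ( Z \otimes I_\mul \otimes I ) \xi( s ) \bigr).
\]
Under the natural identification of $\mathsf{K}$ with
$\fock \otimes
\bigl( \mathbb{C} \oplus L^2( \R_+; \mul \otimes \fock ) \bigr)$,
the operator $\rho( Z )$ is the ampliation of $Z$. Thus $\rho$ is a
normal unital $*$-representation.
\end{notation}

\begin{theorem}\label{thm:main}
Let $S$ be a quantum stopping time. There is an isometry
$V : \fock \to \mathsf{K}$ such that, for every $Z \in B( \fock )$,
the operator \textup{(\ref{eqn:stop})} has the bounded extension
\[
Z_{\wh{S}} = V^* \rho( Z ) V.
\]
In particular, $\| Z_{\wh{S}} \| \le \| Z \|$ and the map
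$Z \mapsto Z_{\wh{S}}$ is normal, unital and completely positive.
Moreover,
\begin{equation}\label{eqn:corner}
Z_{\wh{S}} E_S = Z_{\wc{S}} = E_S Z_{\wh{S}}.
\end{equation}
\end{theorem}
\begin{proof}
With $P_s$ as in Lemma~\ref{lem:P}, let
\[
v( f ) := E_S \evec{f} \oplus \bigl( s \mapsto
P_s \evec{f} \otimes f( s ) \otimes \evec{f_{[s}} \bigr)
\qquad \text{for all } f \in L^2( \R_+; \mul ).
\]
This lies in $\mathsf{K}$, as the two outer tensor factors are bounded
and right continuous in $s$. For all $f$, $g \in L^2( \R_+; \mul )$,
the definitions of $h$ and $w$ give that
\begin{equation}\label{eqn:key}
\langle v( f ), \rho( Z ) v( g ) \rangle =
\langle \evec{f}, Z_{\wc{S}} \evec{g} \rangle +
\int_0^\infty h( s ) w( s ) \,
\langle \evec{f}, P_s Z P_s \evec{g} \rangle \std s.
\end{equation}

Take $Z = I$. As $h w$ is integrable and $1 / w$ is bounded, we may
apply (\ref{eqn:P}), Fubini's theorem and then (\ref{eqn:w}) to obtain
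\begin{align*}
\langle v( f ), v( g ) \rangle & =
\int_{[ 0, \infty ]} \frac{\mu( \rd t )}{w( t )} +
\int_0^\infty h( s ) w( s )
\int_{[ 0, s ]} \frac{\mu( \rd t )}{w( t )} \std s \\[1ex]
 & = \int_{[ 0, \infty ]}
\Bigl( 1 + \int_t^\infty h( s ) w( s ) \std s \Bigr)
\frac{\mu( \rd t )}{w( t )}
= \mu\bigl( [ 0, \infty ] \bigr) =
\langle \evec{f}, \evec{g} \rangle.
\end{align*}
Hence $\evec{f} \mapsto v( f )$ extends to a linear isometry
$V : \fock \to \mathsf{K}$.

Now let $Z$ be arbitrary, and let
$N_s := S_s \wh{\pi}( Z_{\wc{S}} )_s S_s \in \alg_s$, as in
(\ref{eqn:stop}). Since $S_s$ commutes with $E_s$ and $P_s \le E_s$,
it follows from (\ref{eqn:pi}) that
\[
N_s E_s = E_s S_s E_S Z E_S S_s E_s = P_s Z P_s.
\]
By (\ref{eqn:factor}), the integrand in (\ref{eqn:key}) is therefore
$h( s ) \langle \evec{f}, N_s \evec{g} \rangle$. Comparison with
(\ref{eqn:gauge}) shows that $V^* \rho( Z ) V$ agrees with
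(\ref{eqn:stop}) on~$\evecs$.

Finally, the first component of $V x$ is $E_S x$ for all
$x \in \fock$, by linearity and continuity. Thus
$V^*( y \oplus 0 ) = E_S y$ for all $y \in \fock$ and, because $V$
preserves norms, $V E_S x = E_S x \oplus 0$. Hence
\[
Z_{\wh{S}} E_S x = V^*( Z E_S x \oplus 0 ) = Z_{\wc{S}} x.
\]
Applying this to $Z^*$ and taking adjoints gives the other half of
(\ref{eqn:corner}).
\end{proof}

\begin{definition}
A \emph{martingale closed by} $M_\infty \in B( \fock )$ is a family
$M = ( M_t )_{t \in \R_+}$ in $B( \fock )$ such that
$E_s M_t E_s = M_s E_s = E_s M_s$ whenever $s \le t$, and
$M_t \to M_\infty$ as $t \to \infty$. Following
\cite[Definitions~7.1 and~7.10]{Blt19}, its values at the quantum
stopping time $S$ are
\[
M_{\wc{S}} := ( M_\infty )_{\wc{S}}
\qquad \text{and} \qquad
M_{\wh{S}} := ( M_\infty )_{\wh{S}}.
\]
\end{definition}

Optional sampling now follows just as it does in \cite{Blt19}.

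\begin{theorem}[Optional Sampling]\label{thm:optional}
If $S$ and $T$ are quantum stopping times with $S \le T$ then
\textup{(\ref{eqn:sampling})} holds for all $Z \in B( \fock )$. In
particular, every closed martingale $M$ satisfies
\[
( M_{\wc{T}} )_{\wc{S}} = M_{\wc{S}} = ( M_{\wc{S}} )_{\wc{T}}
\qquad \text{and} \qquad
( M_{\wh{T}} )_{\wh{S}} = M_{\wh{S}}.
\]
\end{theorem}
\begin{proof}
Proposition~\ref{prp:order} gives that $E_S E_T = E_S = E_T E_S$, and
the vacuum-adapted identities follow. By (\ref{eqn:corner}) for $T$,
\[
E_S Z_{\wh{T}} E_S = E_S Z_{\wh{T}} E_T E_S =
E_S Z_{\wc{T}} E_S = E_S Z E_S.
\]
The right-hand side of (\ref{eqn:stop}) depends on $Z$ only through
$E_S Z E_S$, so $( Z_{\wh{T}} )_{\wh{S}} = Z_{\wh{S}}$.
\end{proof}

\section{Discrete times and stopped processes}\label{sec:discrete}

Coquio arrives at (\ref{eqn:stop}) from a finite double sum. We can go
in the opposite direction by evaluating the integral in
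(\ref{eqn:key}).

\begin{proposition}\label{prp:discrete}
Let the quantum stopping time $S$ be concentrated on
$\{ t_1 < \cdots < t_n \} \subseteq [ 0, \infty ]$, and let
$Q_i := S( \{ t_i \} ) E_{t_i}$. Then
\[
Z_{\wh{S}} = \sum_{i, j = 1}^n \wh{\pi}( Q_i Z Q_j )_{t_i \vee t_j}
\qquad \text{for all } Z \in B( \fock ).
\]
\end{proposition}
\begin{proof}
If $\pi$ contains every finite $t_i$ then $E_S^\pi = \sum_i Q_i$, so
$P_s = \sum_{t_i \le s} Q_i$ for all $s \in [ 0, \infty ]$. Hence
(\ref{eqn:key}) becomes
\[
\langle \evec{f}, Z_{\wh{S}} \evec{g} \rangle =
\sum_{i, j = 1}^n
\Bigl( 1 + \int_{t_i \vee t_j}^\infty h( s ) w( s ) \std s \Bigr)
\langle \evec{f}, Q_i Z Q_j \evec{g} \rangle.
\]
The bracket equals $w( t_i \vee t_j )$, by (\ref{eqn:w}). As $Q_i$ and
$Q_j$ are subprojections of $E_{t_i \vee t_j}$, the claim follows from
(\ref{eqn:pi}) and (\ref{eqn:factor}).
\end{proof}

\begin{remark}
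Given any family $( X_t )_{t \in [ 0, \infty ]}$ in $B( \fock )$, take
$Z = \sum_{i, j} Q_i X_{t_i \vee t_j} Q_j$. The sum in
Proposition~\ref{prp:discrete} is then
$\sum_{i, j} \wh{\pi}( Q_i X_{t_i \vee t_j} Q_j )_{t_i \vee t_j}$,
which is Coquio's value of $X$ at $S$ \cite[Definition~6.2]{Blt19}.
This recovers the first identity of \cite[Theorem~6.14]{Blt19}.
\end{remark}

\begin{remark}
Discrete times also show what $V$ does. By (\ref{eqn:w}) with $t = 0$,
there is an isometry
\[
W : \fock \to \mathbb{C} \oplus L^2( \R_+; \mul \otimes \fock ); \
\evec{f} \mapsto
1 \oplus \bigl( s \mapsto f( s ) \otimes \evec{f_{[s}} \bigr),
\]
whose second component is a time-reversed form of the adapted gradient
\cite{AtL04}. With $S$ as in Proposition~\ref{prp:discrete},
\[
V \evec{f} = \sum_{i = 1}^n
S\bigl( \{ t_i \} \bigr) \evec{f_{t_i)}} \otimes W \evec{f_{[t_i}}.
\]
Thus $V$ separates the parts of a vector before and after $S$, and
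$\rho( Z )$ acts on the former. This is close to the
Parthasarathy--Sinha factorisation \cite[Theorem~5.2]{PaS87}. There
the future is recorded relative to $S$, by means of the shift, whereas
here it is left unshifted.
\end{remark}

For $t \in \R_+$, let $S \wedge t$ be the quantum stopping time such
that $( S \wedge t )_s$ equals $S_s$ if $s < t$ and equals $I$
otherwise. Our last result \cite[Theorem~7.11]{Blt19} identifies the
stopped processes as the martingales obtained by conditioning
$Z_{\wc{S}}$ and $Z_{\wh{S}}$.

\begin{proposition}
If $S$ is a quantum stopping time, $Z \in B( \fock )$ and
$t \in \R_+$ then
\[
Z_{\wc{S \wedge t}} = E_t Z_{\wc{S}} E_t
\qquad \text{and} \qquad
Z_{\wh{S \wedge t}} = \wh{\pi}( Z_{\wh{S}} )_t.
\]
\end{proposition}
\begin{proof}
If $\pi$ contains $t$ then
$E_{S \wedge t}^\pi = \sum_j S( A_j ) E_{\pi_j \wedge t} =
E_S^\pi E_t$.
Hence $E_{S \wedge t} = E_S E_t = E_t E_S$, which gives the first
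identity. It also shows that $( S \wedge t )_s E_{S \wedge t}$ equals
$P_s$ if $s < t$ and equals $E_{S \wedge t}$ otherwise. By
(\ref{eqn:key}) for $S \wedge t$ and (\ref{eqn:w}),
\[
\langle \evec{f}, Z_{\wh{S \wedge t}} \evec{g} \rangle =
w( t ) \langle \evec{f_{t)}}, Z_{\wc{S}} \evec{g_{t)}} \rangle +
\int_0^t h( s ) w( s ) \,
\langle \evec{f}, P_s Z P_s \evec{g} \rangle \std s.
\]
Replacing $f$ and $g$ with $f_{t)}$ and $g_{t)}$ changes $h$ to
$1_{[ 0, t )} h$; for $s < t$, it changes $w( s )$ to
$w( s ) / w( t )$ and leaves $P_s \evec{f}$ and $P_s \evec{g}$
unaltered. By (\ref{eqn:key}) for $S$, the right-hand side above
therefore equals
$w( t ) \langle \evec{f_{t)}}, Z_{\wh{S}} \evec{g_{t)}} \rangle$.
This is $\langle \evec{f}, \wh{\pi}( Z_{\wh{S}} )_t \evec{g} \rangle$,
by (\ref{eqn:pi}) and (\ref{eqn:factor}).
\end{proof}

\end{document}
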